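# A Short Derivation of the Correction Terms to the Field Equations of Causal Variational Principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the Euler-Lagrange equations of a causal variational principle are tested in directions in which the Lagrangian need not be differentiable, the field equations acquire stochastic and quadratic correction terms. Kleiner derived these equations to second order. We obtain them from a single application of the Leibniz rule, using that the Taylor coefficients of the Euler-Lagrange function vanish on space-time. The same argument works to every order and needs less regularity.

## 1 Introduction

In the theory of causal fermion systems, a physical system is described by a measure $\rho$ on a space $\mathcal F$, and space-time is the support $M:=\operatorname{supp}\rho$ (see [FKT] for an introduction). The measure is required to minimize the action
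$$\mathcal S(\rho)=\iint_{\mathcal F\times\mathcal F}\mathcal L(x,y)\,d\rho(x)\,d\rho(y)$$
at fixed total volume. Field equations arise by differentiating the Euler-Lagrange (EL) equations along a family of minimizers
$$\rho_\tau=(F_\tau)_*(f_\tau\,\rho),\qquad \tau\in(-\delta,\delta),\tag{1.1}$$
where $F_\tau$ is a flow and $f_\tau$ is a weight function.

The Lagrangian of causal fermion systems is not smooth. For this reason, Kleiner [K, Chapter 5] carried out the differentiation with semi-derivatives. To state his main theorem, we let $\mathfrak v$ be the jet generating (1.1) and set, in the notation recalled in Section 2,
$$\ell_\tau(x):=\int_{\mathcal F}\mathcal L(x,y)\,d\rho_\tau(y)-\frac\nu2,$$
$$E_1(x):=\int_M\big(\nabla^+_{1,\mathfrak v}+\nabla^+_{2,\mathfrak v}\big)\mathcal L(x,y)\,d\rho(y)-\nabla^+_{\mathfrak v}\,\frac\nu2,$$
$$E_2(x):=\int_M\big(\nabla^+_{1,\mathfrak v,\mathfrak v}+\nabla^+_{2,\mathfrak v,\mathfrak v}+2\,\nabla^+_{1,\mathfrak v}\nabla^+_{2,\mathfrak v}\big)\mathcal L(x,y)\,d\rho(y)-\nabla^+_{\mathfrak v,\mathfrak v}\,\frac\nu2 .$$
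For a test jet $\mathfrak w$ whose vector component has the flow $\Phi$, the *stochastic terms* are
$$\chi^{(k)}_{\mathfrak w,\mathfrak v}(x):=\frac12\,\partial_s\,\partial_\tau^k\Big[f_\tau(x)\Big(\ell_\tau\big(F_\tau(\Phi_s(x))\big)-\ell_\tau\big(F_\tau(\Phi_{-s}(x))\big)\Big)\Big].\tag{1.2}$$
Throughout the paper, $\partial_s$ and $\partial_\tau^k$ denote (iterated) **right derivatives, evaluated at zero**.

> **Theorem** (Field equations to second order, [K, Theorem 5.6.4]). *Under Assumption 2.3, every family (1.1) of minimizers satisfies*
> $$\widetilde\nabla_{\mathfrak w}E_1(x)+\widetilde\nabla_{\mathfrak w}E_2(x)=\chi^{(1)}_{\mathfrak w,\mathfrak v}(x)+\chi^{(2)}_{\mathfrak w,\mathfrak v}(x)\tag{1.3}$$
> *for all $x\in M$ and all jets $\mathfrak w$.*

The proof in [K] is the only one we know of. It treats the scalar and the vector component of $\mathfrak w$ separately at each order (Proposition 5.2.1 and Lemmas 5.6.2 and 5.6.3 there). It computes the extra terms produced when the test derivative acts on the weights, and removes those left over at second order with the help of the first order equation.

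We use none of these results, and the extra terms never have to be computed. The two sides of (1.3) are the same Leibniz sum, except that the test derivative acts on the weights on the left and does not on the right. This makes no difference, because each weight multiplies a function which vanishes at $x$.

The idea has precursors. The function $f_\tau\cdot(\ell_\tau\circ F_\tau)$ and the vanishing of its $\tau$-derivatives on $M$ are already used in [K]. For differentiable test jets, moving the weight past the test derivative is a familiar step, see [FK1, Section 4.2], [F, Section 4.1] and [FK2, Section 3.1], and expansions to all orders are given in [F]. Our contribution is to take this step after expanding in $\tau$, coefficient by coefficient. Semi-derivatives then suffice, and $s$- and $\tau$-derivatives are never interchanged. The connection to collapse models proposed in [K] was later developed by other methods in [FKP].

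The paper is organized as follows. Section 2 provides the setting, and Section 3 contains the proof. Section 4 treats higher orders and gives an example. Appendix A justifies a chain rule for semi-derivatives which is used in [K] without proof.

## 2 Preliminaries

### 2.1 Families of Minimizers

Let $\mathcal F$ be a smooth manifold and let $\mathcal L:\mathcal F\times\mathcal F\to\mathbb R_0^+$ be symmetric and lower semi-continuous. We consider locally finite Borel measures $\mu$ for which $\lambda_\mu:=\int\mathcal L(\cdot,y)\,d\mu(y)$ is bounded and lower semi-continuous. Such a measure is a *minimizer* if
$$\mathcal S(\mu+\eta)-\mathcal S(\mu):=2\int\lambda_\mu\,d\eta+\iint\mathcal L\,d\eta\,d\eta\ \ge\ 0$$
for every finite signed measure $\eta$ with $\eta(\mathcal F)=0$ and $\mu+\eta\ge0$. For completeness, we include the standard derivation of the EL equations (see [FS, Lemma 3.4] and [FK1, Lemma 2.3]).

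**Lemma 2.1** (EL equations). *If $\mu$ is a minimizer, then $\lambda_\mu=\inf\lambda_\mu$ on $\operatorname{supp}\mu$.*

*Proof.* Suppose that $\lambda_\mu(x)>\lambda_\mu(z)$ for some $x\in\operatorname{supp}\mu$ and $z\in\mathcal F$. Then $\lambda_\mu>\lambda_\mu(z)$ on an open neighborhood $U$ of $x$ with $0<\mu(U)<\infty$. For $\eta=t\,(\mu(U)\,\delta_z-\mu|_U)$ with $0<t<1$, the first integral above is a negative multiple of $t$. The second is a finite multiple of $t^2$, because $\lambda_\mu$ is bounded. For small $t$ this contradicts minimality. $\square$

In (1.1), $F$ is the flow of a smooth vector field $v$, and $f>0$ is smooth on $(-\delta,\delta)\times\mathcal F$ with $f_0=1$. As in [K], a *family of minimizers* is a family (1.1) whose members are minimizers with one fixed Lagrange multiplier $\nu=2\inf\lambda_{\rho_\tau}$. Since $F_\tau$ is continuous and $f_\tau>0$, we have $F_\tau(M)\subset\operatorname{supp}\rho_\tau$. Thus Lemma 2.1 gives
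$$\ell_\tau\big(F_\tau(x)\big)=0\qquad\text{for all }x\in M\text{ and }\tau\in(-\delta,\delta).\tag{2.1}$$

### 2.2 Jets and Semi-Derivatives

**Notation 2.2.** A *jet* $\mathfrak w=(c,w)$ consists of a smooth function $c$ and a smooth vector field $w$ on $\mathcal F$. Denoting the local flow of $w$ by $\Phi$, we set
$$D_w^+h(x):=\partial_s\,h(\Phi_s(x)),\qquad\widetilde D_w:=\tfrac12\big(D^+_w-D^+_{-w}\big),$$
$$\nabla^+_{\mathfrak w}:=c+D^+_w,\qquad\widetilde\nabla_{\mathfrak w}:=c+\widetilde D_w .$$
We write $f^{(j)}:=\partial_\tau^jf_\tau$. The *generator* of (1.1) is $\mathfrak v=(f^{(1)},v)$, and
$$\nabla^+_{\mathfrak v,\mathfrak v}:=f^{(2)}+2f^{(1)}D^+_v+D^+_vD^+_v .$$
An index $1$ or $2$ specifies the argument of $\mathcal L$ on which an operator acts. A derivative applied to a product acts on all its factors. $\Diamond$

We use the following part of the regularity hypotheses (v) and (vi) of [K, Assumption 5.1.2].

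**Assumption 2.3.** Let $G_\tau,H_\tau:\mathcal F\to\mathcal F$ be smooth families of maps, let $\alpha_\tau,\beta_\tau$ be smooth families of positive functions, and set $h_\tau(x,y):=\alpha_\tau(x)\,\mathcal L(G_\tau(x),H_\tau(y))\,\beta_\tau(y)$.

**(a)** For $j=0,1,2$ and every vector field $w$, the functions $\partial_\tau^jh_\tau$ and $D^+_{1,w}\partial^j_\tau h_\tau$ exist, are finite, and are $\rho$-integrable in $y$. These semi-derivatives commute with the $y$-integration.

**(b)** At every $\tau$, the right derivative of $\mathcal L(G_\tau(x),H_\tau(y))$ is the sum of the right derivatives obtained by freezing $G$ and by freezing $H$.

(The existence and interchange of $D^+_{1,w}h_0$ are not listed separately in [K]. They are the case $j=1$ for a family which follows the flow of $w$ in the first argument.)

As in [K], derivatives along the flow are expanded by the chain rule
$$\partial_\tau^k\,\mathcal L\big(F_\tau(x),F_\tau(y)\big)=\big(D^+_{1,v}+D^+_{2,v}\big)^k\mathcal L(x,y),\qquad k=1,2.\tag{2.2}$$
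It is customary to *define* such combinations of derivatives through the joint flow (cf. [FK1, Section 4.2] and [F, Section 3.3]), and then there is nothing to prove. The identity also holds if the right side is read term by term. For $k=1$ this is (b), and for $k=2$ it is shown in Appendix A. Hence our proof covers both readings.

Multiplying by $f_\tau(x)f_\tau(y)$, the product rule turns (2.2) into
$$\begin{aligned}
\partial_\tau\big[f_\tau(x)\,\mathcal L(F_\tau(x),F_\tau(y))\,f_\tau(y)\big]&=\big(\nabla^+_{1,\mathfrak v}+\nabla^+_{2,\mathfrak v}\big)\mathcal L(x,y),\\
\partial^2_\tau\big[f_\tau(x)\,\mathcal L(F_\tau(x),F_\tau(y))\,f_\tau(y)\big]&=\big(\nabla^+_{1,\mathfrak v,\mathfrak v}+\nabla^+_{2,\mathfrak v,\mathfrak v}+2\,\nabla^+_{1,\mathfrak v}\nabla^+_{2,\mathfrak v}\big)\mathcal L(x,y).
\end{aligned}\tag{2.3}$$

## 3 The Field Equations to Second Order

We prove (1.3) order by order.

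**Theorem 3.1.** *Suppose that Assumption 2.3 holds, and let (1.1) be a family of minimizers with generator $\mathfrak v$. Then for all $x\in M$, all jets $\mathfrak w$ and $k=1,2$,*
$$\widetilde\nabla_{\mathfrak w}E_k(x)=\chi^{(k)}_{\mathfrak w,\mathfrak v}(x).$$
*In particular, (1.3) holds.*

*Proof.* For $z\in\mathcal F$, set
$$g_\tau(z):=\ell_\tau\big(F_\tau(z)\big)=\int_M\mathcal L\big(F_\tau(z),F_\tau(y)\big)\,f_\tau(y)\,d\rho(y)-\frac\nu2,\qquad g^{(j)}:=\partial_\tau^j g_\tau .$$
By Assumption 2.3 (a), the functions $g^{(j)}$ and $D^+_{\pm w}g^{(j)}$ exist for $j\le2$. Integrating (2.3) over $y$ and using the Leibniz rule, we have on all of $\mathcal F$
$$E_k=\partial_\tau^k(f_\tau\,g_\tau)=\sum_{j=0}^k\binom kj f^{(k-j)}\,g^{(j)}.\tag{3.1}$$
By (2.1), $g_\tau(x)=0$ for all $\tau$, so that $g^{(j)}(x)=0$ for all $j$. Therefore, when $\widetilde\nabla_{\mathfrak w}=c+\widetilde D_w$ is applied to (3.1) at $x$, only the terms in which $g^{(j)}$ is differentiated survive:
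$$\widetilde\nabla_{\mathfrak w}E_k(x)=\sum_{j=0}^k\binom kj f^{(k-j)}(x)\,\widetilde D_wg^{(j)}(x).\tag{3.2}$$
The same Leibniz rule, applied to the $\tau$-derivative in (1.2), gives
$$\chi^{(k)}_{\mathfrak w,\mathfrak v}(x)=\sum_{j=0}^k\binom kj f^{(k-j)}(x)\;\frac12\,\partial_s\Big(g^{(j)}\big(\Phi_s(x)\big)-g^{(j)}\big(\Phi_{-s}(x)\big)\Big).$$
By the definition of $\widetilde D_w$, this is the right side of (3.2). $\square$

## 4 Higher Order Terms

The derivation of higher order corrections is among the problems listed in [K, Chapter 6]. The above argument provides them without further work.

**Corollary 4.1.** *Let (1.1) be a family of minimizers, $x\in M$, $\mathfrak w=(c,w)$ a jet and $k\in\mathbb N$. In place of Assumption 2.3, suppose only that $g^{(0)},\dots,g^{(k)}$ exist near $x$ and have finite semi-derivatives at $x$ in the directions $\pm w$. Then*
$$\widetilde\nabla_{\mathfrak w}\,\partial_\tau^k\bigg(\int_M f_\tau(x)\,\mathcal L\big(F_\tau(x),F_\tau(y)\big)\,f_\tau(y)\,d\rho(y)-\frac\nu2\,f_\tau(x)\bigg)=\chi^{(k)}_{\mathfrak w,\mathfrak v}(x).$$

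*Proof.* The expression in parentheses is $f_\tau g_\tau$. From the second equality in (3.1) onward, the proof of Theorem 3.1 uses only (2.1) and the stated hypotheses, and it is valid for every $k$. $\square$

**Remark 4.2** (Role of the hypotheses). The weaker hypothesis of Corollary 4.1 is useful. Along any flow line, Assumption 2.3 (a) makes both $\mathcal L(\cdot,y)$ and its right derivative continuous. Thus $\mathcal L(\cdot,y)$ is $C^1$ along flow lines, and kinks are excluded. Corollary 4.1 allows them, as the next example shows.

The convention that $\nu$ is fixed cannot be dropped. For the rescaled minimizers $\rho_\tau=e^\tau\rho$ and $\mathfrak w=(1,0)$, the left side of (1.3) equals $2\nu$, whereas the right side vanishes. $\Diamond$

**Example 4.3.** On $\mathcal F=\mathbb R^2$, let
$$\mathcal L(x,y)=1+V(x)+V(y),\qquad V(x)=e^{\sin x_1}\,\min\big(\max(x_2,0),1\big).$$
The action of a probability measure $\mu$ equals $1+2\int V\,d\mu\geq1$. Hence the measures $\rho_\tau=\delta_{(\tau,0)}$, obtained from $F_\tau(x)=x+(\tau,0)$ and $f_\tau=1$, form a family of minimizers with $\nu=2$ and $\ell_\tau=V$.

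Choose $x=0$ and $w=(0,1)$. For small $|s|$, we have $g_\tau(\Phi_s(x))=e^{\sin\tau}\max(s,0)$. Corollary 4.1 applies for every $k$, and both stochastic terms are non-zero:
$$\chi^{(1)}_{\mathfrak w,\mathfrak v}(0)=\chi^{(2)}_{\mathfrak w,\mathfrak v}(0)=\tfrac12 .\qquad\Diamond$$

## Appendix A: The Chain Rule Term by Term

This appendix is needed only if (2.2) is read term by term. In that reading, the identity for $k=2$ is taken for granted in the proof of [K, Lemma 5.6.2]. We verify that it follows from Assumption 2.3. The first lemma is a category argument of a kind that is classical in the theory of generalized derivatives (cf. [BOT]).

**Lemma A.1.** *Let $\psi$ be continuous on an open interval $I$, let $\varepsilon>0$, and let $r:I\to(0,\infty)$ be any function. Suppose that $|\psi(a')-\psi(a)|\le\varepsilon|a'-a|$ whenever $|a'-a|<\min(r(a),r(a'))$. Then $\psi$ is $\varepsilon$-Lipschitz.*

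*Proof.* Let $K$ be the relatively closed set of points of $I$ having no neighborhood on which $\psi$ is $\varepsilon$-Lipschitz. By compactness and continuity, $\psi$ is $\varepsilon$-Lipschitz on every subinterval whose interior misses $K$. It thus suffices to show that $K$ is empty.

If it is not, Baire's theorem gives $n\in\mathbb N$ and an open interval $J\subset I$ of length less than $1/n$ which meets $K$, such that the points with $r>1/n$ are dense in $K\cap J$. By continuity, $\psi$ is $\varepsilon$-Lipschitz on $K\cap J$. Splitting a compact subinterval of $J$ at its first and last point in $K$ (if any), we see that $\psi$ is $\varepsilon$-Lipschitz on $J$. This contradicts $K\cap J\neq\varnothing$. $\square$

**Lemma A.2.** *Under Assumption 2.3, for all $x,y\in\mathcal F$,*
$$\partial_\tau^2\,\mathcal L\big(F_\tau(x),F_\tau(y)\big)=\big(D^+_{1,v}D^+_{1,v}+2\,D^+_{1,v}D^+_{2,v}+D^+_{2,v}D^+_{2,v}\big)\mathcal L(x,y).$$

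*Proof.* For $a$ and $t$ near zero, put $u(a,t):=\mathcal L(F_a(x),F_t(y))$, and consider the three functions
$$t\mapsto u(a+t,0),\qquad t\mapsto u(a,t),\qquad t\mapsto u(a+t,t).$$
By (b), their right derivatives at $t=0$ have the form $p(a)$, $q(a)$ and $p(a)+q(a)$. Denote their second right derivatives at $t=0$ by $A(a)$, $B(a)$ and $C(a)$. The claim is that $q$ has the right derivative $m(0)$ at zero, where $m:=\frac12(C-A-B)$.

We apply (a) with $G$ and $H$ each equal to the identity or to the flow of $\pm v$, and with $w=\pm v$. This shows that the three functions of $t$, as well as the functions $q,A,B,C$ of $a$, have finite right and left derivatives everywhere. They are therefore continuous. The mean value inequality for continuous functions with right derivatives now yields
$$\begin{aligned}
u(a+t,0)&=u(a,0)+t\,p(a)+\tfrac12t^2A(a)+R_1(a,t),\\
u(a,t)&=u(a,0)+t\,q(a)+\tfrac12t^2B(a)+R_2(a,t),\\
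u(a+t,t)&=u(a,0)+t\,\big(p(a)+q(a)\big)+\tfrac12t^2C(a)+R_3(a,t),
\end{aligned}$$
where $R_i(a,t)=o(t^2)$ as $t\searrow0$ for each fixed $a$.

Evaluate the second line at $a'=a+t$, insert the first line, and compare with the third. For $\psi(a):=q(a)-\int_0^am$, this gives
$$\psi(a')-\psi(a)=\bigg[t\,m(a)-\int_a^{a+t}m+\frac t2\big(B(a)-B(a+t)\big)+\frac{R_3(a,t)-R_1(a,t)}t\bigg]-\frac{R_2(a',t)}t .$$
The square bracket is $o(t)$ for fixed $a$, and the last term is $o(t)$ for fixed $a'$. Hence for every $\varepsilon>0$ there is a function $r$ as in Lemma A.1. It follows that $\psi$ is constant, so that $q'=m$. $\square$
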